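# Conditioning Hörmander diffusions by randomised guiding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A guided process replaces the unknown function in Doob's $h$-transform by a tractable one and corrects for this with a likelihood ratio. For diffusions, the method has been justified for elliptic equations and for hypo-elliptic equations that are close to linear ones. We construct a guided process with an explicit likelihood ratio for every smooth, non-explosive diffusion that satisfies Hörmander's condition at the conditioning point. Brackets of any length are allowed, as are nonlinear partial observations. No bound on the transition density is assumed, and the likelihood ratio has finite moments of all orders. The construction reveals most of the driving noise in advance, after which the conditioning problem is asymptotically Gaussian. In contrast, we show that on a non-abelian Carnot group every guided process built from a deterministic linear auxiliary process is singular with respect to the bridge.

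## 1. Introduction

### 1.1 Problem description and motivation

Let $X$ solve the Stratonovich equation
$$
dX_t=V_0(X_t)\,dt+\sum_{i=1}^{d'}V_i(X_t)\circ d\beta^i_t,\qquad X_0=x_0\in\mathbb R^d, \tag{1.1}
$$
with $\beta$ a Brownian motion. Inference from discrete observations requires samples of $X$ given $X_T=v$, or more generally given $\varphi(X_T)=v$. The drift of this bridge contains the logarithmic gradient of a transition density, which is rarely available.

In many models the noise acts in a few directions and reaches the others only through Lie brackets. This is so for kinetic equations, nonholonomic systems, sub-Riemannian Brownian motion and landmark models with few noise fields. Hörmander's bracket condition is the standard hypothesis under which such a process has a density, and for analytic coefficients it is also necessary. We show that the same condition suffices for guiding.

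### 1.2 Approach: guiding after revealing part of the noise

Clark (1990) and Delyon and Hu (2006) added an explicit drift that pulls the process to $v$, and computed the likelihood ratio. Schauer et al. (2017) derived the drift from a linear auxiliary process. Bierkens et al. (2020) extended this to partial observations and to hypo-elliptic equations that a linear one approximates well.

Our starting point is Corstanje et al. (2021), who formulated guiding for general Markov processes through the exponential change of measure of Palmowski and Rolski (2002). Their diffusion theorem allows state-dependent diffusivity. It still requires a matching linear process and a Gaussian upper bound on the transition density. Later work treats Riemannian manifolds (Corstanje et al., 2024) and an observed bearing in a perturbed linear model (van der Meulen, 2026). Blanchet et al. (2026) sample bridges exactly under uniform ellipticity.

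These results do not cover the bridge of Brownian motion on the Heisenberg group. Grong et al. (2024) note the lack of explicit guiding terms in sub-Riemannian geometry and learn an approximate one with a neural network. Other general methods smooth the constraint with a kernel (Bayer and Schoenmakers, 2014) or run constrained MCMC on a discretised model (Graham et al., 2022).

The difficulty is that the small-time behaviour of (1.1) need not be Gaussian. We write
$$
d\beta_t=\sqrt{1-\varepsilon(t)^2}\,dB_t+\varepsilon(t)\,dW_t,\qquad \varepsilon(t)=(1-t/T)^N,
$$
sample the whole path of $B$ first, and guide through $W$ only. Given $B$, the final part of the trajectory is a small-noise problem. Its linearisation has fluctuations of order $\varepsilon$, whose covariance is a Malliavin matrix along the flow driven by $B$. Under Hörmander's condition this matrix degenerates only like a fixed power of $T-t$. The nonlinear terms are of order $\varepsilon^2$, so they are negligible when $N$ is large.

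Several ingredients are known. Conditioning on part of the noise goes back to Bismut and Michel (1981), and Bally et al. (2016) use conditional Gaussianity to estimate densities. The flow calculus is that of Kunita (1990). Our Malliavin matrix bound is a variant of that of Kusuoka and Stroock (1985). Bladt et al. (2016) build bridges by meeting a path run backwards from the target. Adding a positive term to the guiding function is akin to defensive importance sampling (Hesterberg, 1995).

### 1.3 Contribution

The main result is Theorem 4.3. Under Hörmander's condition at the target, it gives an explicit guided process, the likelihood ratio of the bridge with respect to it, and finiteness of all moments of that ratio. To our knowledge, no explicit guided process with a proven likelihood ratio was available in this generality. The theorem covers all sub-Riemannian bridges. It also removes the requirement in Corstanje et al. (2021) that a landmark model have at least as many noise fields as landmark coordinates.

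We prove three complements.

* For full observations, a *random* linear auxiliary process, computed in one backward sweep, gives a valid guiding term (Theorem 5.1).
* The guided process may miss the target, in which case its weight is zero. This is unavoidable in general (Example 4.7). If the noise fields alone generate all directions, a modified process hits almost surely and is equivalent to the bridge (Theorem 5.2).
* On non-abelian Carnot groups, every *deterministic* linear auxiliary process fails (Theorem 5.3).

All statements concern continuous time. We do not analyse discretisation error or numerical efficiency, and the moment bounds may involve large constants.

### 1.4 Outline

Sections 2 and 3 treat guiding for Markov processes in a random environment. Section 4 contains the construction for diffusions and the main theorem. Section 5 contains the complements. The Malliavin matrix bound is proved in Appendix A.

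### 1.5 Frequently used notation

Vector fields act on functions as derivations. We write $\sigma=(V_1,\dots,V_{d'})$ and $a=\sigma\sigma^\top$. Sums over $i$ run from $1$ to $d'$. The centred Gaussian density with covariance $C$ is $\gamma(\cdot\,;C)$, and $\lambda_{\min}(C)$ is the smallest eigenvalue of $C$. The original, conditioned and guided laws are $\mathbb P$, $\mathbb P^\star$ and $\mathbb P^\circ$.

## 2. General setting, conditioned processes and guided processes

Let $\Omega$ be the canonical space of a random element $B$ of a Polish space, called the environment, and a càdlàg path $X$ on $[0,T)$ in a Polish space $\mathcal S$. From Section 4 on, $\Omega$ also carries a driving noise $W$ on $[0,T)$. Let $\mathcal F_t$ be generated by $B$ and the paths up to time $t$, so that $B$ is known at time $0$. Put $\mathcal F_T=\bigvee_{t<T}\mathcal F_t$. We do not complete the filtration, and we use adapted versions of all processes.

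By Kolmogorov's extension theorem, a positive martingale on $[0,T)$ with mean one defines a probability measure on $\mathcal F_T$. We also use the Lebesgue decomposition (Durrett, 2019, Section 4.3). Suppose $\mathbb Q_1$ has density $Z_t$ with respect to $\mathbb Q_2$ on each $\mathcal F_t$, $t<T$, and put $Z=\limsup_{t\uparrow T}Z_t$. Then $Z_t\to Z<\infty$ holds $\mathbb Q_2$-almost surely, and
$$
\mathbb E^{\mathbb Q_1}[H\mathbf 1_{\{Z<\infty\}}]=\mathbb E^{\mathbb Q_2}[HZ]\qquad\text{for all $\mathcal F_T$-measurable }H\ge0. \tag{2.1}
$$

Under $\mathbb P$ we assume that $X_T=\lim_{t\uparrow T}X_t$ exists and that, given $B$, the process $X$ is Markov with extended space-time generator $\mathcal A$. Functions $g$ in the domain of $\mathcal A$ may depend on $B$. We write $g_t$ and $\mathcal Ag_t$ for values along the path, so that $g_t-g_0-\int_0^t\mathcal Ag_s\,ds$ is a local martingale.

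Fix continuous maps $\varphi:\mathcal S\to\mathbb R^m$ and $\chi:\mathcal S\to[0,1]$, and a point $v\in\mathbb R^m$. The function $\chi$ serves to localise the endpoint.

**Definition 2.1 (Conditioned process).** Suppose that for every $s<T$ and every bounded $\mathcal F_s$-measurable $F$, the measure $\mathbb E[F\chi(X_T);\varphi(X_T)\in dz]$ has a continuous Lebesgue density $m_F$. Put $h=m_1(v)$. If $h>0$, the conditioned law is the probability measure $\mathbb P^\star$ on $\mathcal F_T$ with
$$
\mathbb E^\star F=\frac{m_F(v)}{h}=\lim_{r\downarrow0}\frac{\mathbb E[F\chi(X_T);|\varphi(X_T)-v|<r]}{\mathbb E[\chi(X_T);|\varphi(X_T)-v|<r]}
$$
for all such $F$.

There is at most one such measure, and its $X$-marginal depends only on the law of $X$. Suppose $\varphi$ is the identity, $\chi=1$ near $v$, and $X$ has transition densities $p(s,\cdot\,;T,\cdot)$ that are bounded and continuous. Then $h=p(0,x_0;T,v)$, and under $\mathbb P^\star$ the process $X$ is the usual Doob bridge.

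**Definition 2.2 (Guided process).** Let $g\ge0$ be in the domain of $\mathcal A$, and let $c_0,\lambda>0$. Put
$$
c_t=c_0+\int_0^t\big(|\mathcal Ag_s|-\lambda g_s\big)^+ds,\qquad \tilde h_t=g_t+c_t,
$$
$$
\Psi_t=\exp\Big(\int_0^t\frac{\mathcal Ag_s+\dot c_s}{\tilde h_s}\,ds\Big),\qquad D_t=\frac{\tilde h_t}{\tilde h_0\Psi_t}. \tag{2.2}
$$
Integration by parts shows that $D$ is a local martingale. If it is a martingale, the guided law is defined by $d\mathbb P^\circ=D_t\,d\mathbb P$ on $\mathcal F_t$, $t<T$.

The term $c_t$ turns the guiding off where $g$ is small. It grows only when $g$ is far from harmonic along the simulated path.

## 3. Conditions and proof of absolute continuity on $[0,T]$

**Assumption 3.1.** There are functions $g^z$, $z\in\mathbb R^m$, in the domain of $\mathcal A$, a constant $q\ge0$, and a $\sigma(B)$-measurable $R\ge1$ with finite moments of all orders, such that:

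* **(a)** $z\mapsto g^z_t$ is continuous and $0\le g^z_t\le R(T-t)^{-q}$;
* **(b)** $|\mathcal Ag^z_t|\le\lambda g^z_t+R$ for all $z$ and $t<T$;
* **(c)** $\int f(z)g^z_t\,dz\to\chi(X_T)f(\varphi(X_T))$ in $L^1(\mathbb P)$ as $t\uparrow T$, for all $f\in C_c(\mathbb R^m)$;
* **(d)** $g^v_t\to0$ as $t\uparrow T$, $\mathbb P$-almost surely.

**Lemma 3.2.** Under (a)–(c), the continuous densities of Definition 2.1 exist, and $m_F(z)=\lim_{t\uparrow T}\mathbb E[Fg^z_t]$.

*Proof.* By (a) and (b), $g^z_t-\int_0^t\mathcal Ag^z_s\,ds$ is a true martingale on $[0,T)$. Gronwall's inequality gives $M:=\sup_{z,t}\mathbb Eg^z_t<\infty$. For $s\le t\le t'<T$ and $\mathcal F_s$-measurable $F$, it follows that
$$
\big|\mathbb E[Fg^z_{t'}]-\mathbb E[Fg^z_t]\big|\le\|F\|_\infty(\lambda M+\mathbb ER)(t'-t).
$$
So the continuous functions $z\mapsto\mathbb E[Fg^z_t]$ converge uniformly. By (c), their limit is the required density. ∎

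**Theorem 3.3.** Suppose Assumption 3.1 holds, and take $g=g^v$ in Definition 2.2. Then $\mathbb P^\circ$ is well defined. Put $A=\{g_t\to\infty\}$.

1. The limit $\Psi_T=\lim_{t\uparrow T}\Psi_t$ exists, and $e^{-\lambda T}\le\Psi_t\le e^{\lambda T}(1+RT/c_0)^2$ for $t\le T$.
2. The restriction of $\mathbb P^\circ$ to $A^c$ is absolutely continuous with respect to $\mathbb P$. In particular, $g_t\to0$ holds $\mathbb P^\circ$-almost surely on $A^c$.
3. The weight $\mathcal W=\tilde h_0\Psi_T\mathbf 1_A$ has finite moments of all orders, and $\mathbb E^\circ\mathcal W=h$. If $h>0$, then $\mathbb P^\star$ exists and $d\mathbb P^\star/d\mathbb P^\circ=\mathcal W/h$.

*Proof.* By (b), $c_0\le c_t\le c_0+RT$. The definition of $c$ gives $|\mathcal Ag|\le\lambda g+\dot c$, and hence
$$
-\lambda\le\frac{\mathcal Ag+\dot c}{g+c}\le\lambda+\frac{2\dot c}{c}.
$$
Thus $e^{\lambda t}\Psi_t$ is nondecreasing and $\Psi_t\le e^{\lambda t}(c_t/c_0)^2$. This proves 1, under any law that is equivalent to $\mathbb P$ on each $\mathcal F_t$, $t<T$. Together with (a), it bounds $D$ on each $[0,t]$ by an integrable variable. So $D$ is a martingale. Since $D_0=1$, the law of $B$ is the same under $\mathbb P^\circ$ as under $\mathbb P$.

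Apply (2.1) with $\mathbb Q_1=\mathbb P$, $\mathbb Q_2=\mathbb P^\circ$ and $Z_t=1/D_t$. It shows that $\mathbb P^\circ\ll\mathbb P$ on $\{Z>0\}$. The bounds on $\Psi$ and $c$ give $\{Z=0\}=A$. With (d), this proves 2.

By 2, $g_t/\tilde h_t\to\mathbf 1_A$ holds $\mathbb P^\circ$-almost surely. Therefore
$$
g_t/D_t=\tilde h_0\Psi_t\,g_t/\tilde h_t\longrightarrow\mathcal W. \tag{3.1}
$$
All these variables are bounded by
$$
(RT^{-q}+c_0)\,e^{\lambda T}(1+RT/c_0)^2, \tag{3.2}
$$
which has moments of all orders. For bounded $\mathcal F_s$-measurable $F$, Lemma 3.2 and dominated convergence give
$$
m_F(v)=\lim_{t\uparrow T}\mathbb E[Fg_t]=\lim_{t\uparrow T}\mathbb E^\circ[Fg_t/D_t]=\mathbb E^\circ[F\mathcal W].
$$
This proves 3. ∎

### 3.1 Discussion of Assumption 3.1

Conditions (a), (c) and (d) express that $g^z$ is an approximate identity. The substantial condition is (b), which says that $g^z$ is almost harmonic, like the leading term of a parametrix expansion. It involves only $g^z$ and the generator. The purpose of the environment is to make (b) hold for a Gaussian $g^z$.

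## 4. Application 1: Diffusions under Hörmander's condition

### 4.1 Setting, assumptions and main result

Give $V_1,\dots,V_{d'}$ weight one and $V_0$ weight two. Let $\mathcal V_\ell$ be the set of fields
$$
[V_{j_1},[\dots[V_{j_k},V_i]\dots]],\qquad k\ge0,\quad i\ge1,\quad j_1,\dots,j_k\in\{0,\dots,d'\},
$$
of total weight at most $\ell$.

**Assumption 4.1.**

* **(a)** The fields $V_j$ and the map $\varphi:\mathbb R^d\to\mathbb R^m$ are smooth, and the solution of (1.1) does not explode on $[0,T]$.
* **(b)** We have $\chi=\chi_0^{10m}$, where $\chi_0:\mathbb R^d\to[0,1]$ is smooth with compact support $K$. For some $\ell$,
$$
\operatorname{span}\{D\varphi(y)Z(y):Z\in\mathcal V_\ell\}=\mathbb R^m\qquad\text{for all }y\in K. \tag{4.1}
$$

Condition (4.1) is open in $y$. For the bridge to $X_T=v$, part (b) therefore amounts to Hörmander's condition at the single point $v$: take for $K$ a small ball around $v$, and $\chi=1$ near $v$. Non-compact sets $\{\varphi=v\}$ are treated in Remark 4.10.

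#### 4.1.1 Splitting the noise

Fix $N\ge2\ell$. Choose a smooth, compactly supported $\theta:\mathbb R^d\to[0,1]$ that equals $1$ on a neighbourhood of $K$. This neighbourhood may be arbitrarily large. Put
$$
\varepsilon(t)=(1-t/T)^N,\qquad\alpha=\sqrt{1-\varepsilon^2},\qquad\rho(t,x)=\sqrt{1-\alpha(t)^2\theta(x)^2}.
$$
Then $\rho\ge\varepsilon$, with equality where $\theta=1$. Under $\mathbb P$, let $B$ and $W$ be independent $d'$-dimensional Brownian motions, and let
$$
dX_t=V_0(X_t)\,dt+\sum_i(\alpha\theta V_i)(t,X_t)\circ dB^i_t+\sum_i(\rho V_i)(t,X_t)\circ dW^i_t,\qquad X_0=x_0. \tag{4.2}
$$
The environment is the path $(B_t)_{t\le T}$. Let $\Phi_{s,t}$ be the flow of
$$
dx_t=(\theta V_0)(x_t)\,dt+\sum_i\alpha(t)(\theta V_i)(x_t)\circ dB^i_t,
$$
and put $\psi_t=\Phi_{t,T}^{-1}$.

The fields of this flow are smooth and compactly supported, so the following facts hold (Kunita, 1990, Chapter 4).

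* The maps $\Phi_{s,t}$ are smooth diffeomorphisms and equal the identity off $\operatorname{supp}\theta$.
* These maps, their inverses and all their spatial derivatives are jointly continuous.
* The inverse flow solves the time-reversed Stratonovich equation.
* The suprema over $(t,y)$ of $|D\psi_t(y)^{-1}|$ and of $|D^k\psi_t(y)|$, $k\ge1$, have moments of all orders.

Define $Y_t=\Phi_{t,T}(X_t)$, the endpoint predicted from $X_t$ and $B$, and the random vector fields
$$
U_i(t,y)=D\psi_t(y)^{-1}(\rho V_i)(t,\psi_t(y)),\qquad U_0(t,y)=D\psi_t(y)^{-1}\big((1-\theta)V_0\big)(\psi_t(y)).
$$

**Lemma 4.2.** The solutions of (4.2) and (1.1) have the same law. Moreover, $Y_t\to X_T$, and in the filtration $(\mathcal F_t)$
$$
dY_t=\Big(U_0+\tfrac12\sum_iDU_i\,U_i\Big)(t,Y_t)\,dt+\sum_iU_i(t,Y_t)\,dW^i_t. \tag{4.3}
$$

*Proof.* Since $\alpha^2\theta^2+\rho^2=1$,
$$
(\alpha\theta V_i)^2+(\rho V_i)^2=(\alpha^2\theta^2+\rho^2)V_i^2+\tfrac12\big(V_i(\alpha^2\theta^2+\rho^2)\big)V_i=V_i^2.
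$$
So (4.2) has the same generator as (1.1). By local uniqueness for the martingale problem, it has the same law and does not explode.

Let $Z$ start at $x_0$ and solve the analogue of (4.3) in which the fields are defined with $\Phi_{0,t}$ in place of $\psi_t$. This equation does not anticipate $B$. Apply the Itô–Wentzell formula (Kunita, 1990, Section 3.3) to $\Phi_{0,t}(Z_t)$. There is no cross variation, because $B$ and $W$ are independent, and the result is (4.2). Hence $X_t=\Phi_{0,t}(Z_t)$, and $Z$ does not explode either.

Now $Y_t=\Phi_{0,T}(Z_t)$, the map $\Phi_{0,T}$ is $\mathcal F_0$-measurable, and $W$ is an $(\mathcal F_t)$-Brownian motion. Itô's formula gives (4.3). Finally, $\Phi_{t,T}$ tends uniformly to the identity, so $Y_t\to X_T$. ∎

Given $B$, the variables $X_t$ and $Y_t$ determine each other. We write functions in the variable $y$, in which
$$
\mathcal A=\partial_t+\mathcal L,\qquad\mathcal L=U_0+\tfrac12\sum_iU_i^2.
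$$

#### 4.1.2 Choice of the guiding function

Put
$$
C(t,y)=\int_t^T\sum_i(U_i\varphi)(U_i\varphi)^\top(s,y)\,ds,\qquad g^z(t,y)=\chi(y)\,\gamma\big(z-\varphi(y);C(t,y)\big), \tag{4.4}
$$
with $g^z=0$ off $K$. Lemma 4.5 shows that $C$ is invertible on $K$.

Write $g=g^v$, $Ug=(U_1g,\dots,U_{d'}g)$ and $u_t=Ug_t/(g_t+c_t)$. The process $D$ in (2.2) is the stochastic exponential of $\int u\cdot dW$. By Girsanov's theorem, a sample from $\mathbb P^\circ$ is obtained as follows.

1. Draw $B$.
2. Draw an independent Brownian motion $W^\circ$. Starting from $Y_0=\Phi_{0,T}(x_0)$, solve (4.3) with $dW_t=dW^\circ_t+u_t\,dt$, together with the equations for $c_t$ and $\Psi_t$.
3. Return $X_t=\psi_t(Y_t)$.

These steps involve only the coefficients, the flow driven by $B$, and their derivatives.

#### 4.1.3 Main result

**Theorem 4.3.** Suppose Assumption 4.1 holds. Let $v\in\mathbb R^m$, $N\ge2\ell$ and $c_0,\lambda>0$ be arbitrary. Then the densities in Definition 2.1 exist, $\mathbb P^\circ$ is well defined, and the limits $X_T$ and $\Psi_T\in(0,\infty)$ exist $\mathbb P^\circ$-almost surely. Put
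$$
A=\{X_T\in K,\ \varphi(X_T)=v\},\qquad\mathcal W=\tilde h_0\,\Psi_T\,\mathbf 1_A.
$$

1. The weight is an unbiased estimator of the density: $\mathbb E^\circ\mathcal W=h$.
2. If $h>0$, then $\mathbb P^\star$ exists, is equivalent to $\mathbb P^\circ(\,\cdot\mid A)$, and
$$
\frac{d\mathbb P^\star}{d\mathbb P^\circ}=\frac{\tilde h_0}{h}\,\Psi_T\,\mathbf 1_A\qquad\text{on }\mathcal F_T.
$$
3. For every $p<\infty$, the moment $\mathbb E^\circ\mathcal W^p$ is bounded by a constant that does not depend on $x_0$ or $v$.

The existence of a continuous density under Hörmander's condition is classical. The new statements are those about $\mathbb P^\circ$.

**Corollary 4.4.** Let $h>0$. Draw from $\mathbb P^\circ$ repeatedly, accepting with probability $\min(1,\mathcal W/M)$. As $M\to\infty$, the expected number of draws is asymptotic to $M/h$. The law of the accepted path is within $O(M^{-p})$ of $\mathbb P^\star$ in total variation, for every $p$.

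*Proof.* The acceptance probability is $\mathbb E^\circ[\mathcal W\wedge M]/M$. The total variation distance is at most $\mathbb E^\circ(\mathcal W-M)^+/h\le\mathbb E^\circ\mathcal W^{p+1}/(hM^p)$. ∎

### 4.2 Proof of Theorem 4.3

By rescaling time we may take $T=1$. Put $\tau=1-t$, so that $\varepsilon=\tau^N$, and let $\kappa=\ell+\frac12$.

**Lemma 4.5.** There is a $\sigma(B)$-measurable $R_0\ge1$ with moments of all orders, not depending on $x_0$ or $v$, such that for all $t<1$, $y\in K$, $i\ge1$ and $0\le k\le2$,
$$
|D^kU_i(t,y)|\le R_0\varepsilon,\qquad|U_0(t,y)|\le R_0\varepsilon^2,\qquad\lambda_{\min}(C(t,y))\ge R_0^{-1}\varepsilon^2\tau^\kappa.
$$

The proof is in Appendix A. In particular, $g^z\in C^{1,2}([0,1)\times\mathbb R^d)$. Below, $\lesssim$ denotes an inequality up to a constant times a power of $R_0$, uniformly in $t$, $z$ and $y\in K$. Since $\varepsilon$ decreases, the lemma gives
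$$
|D^kC(t,y)|\lesssim\varepsilon^2\tau,\qquad0\le k\le2. \tag{4.5}
$$

**Lemma 4.6.** With $\eta=1/(5m)$,
$$
|\mathcal Ag^z|\lesssim(g^z)^{1-\eta},\qquad|Ug^z|\lesssim\varepsilon^{-1/5}\tau^{-3\kappa/5}(g^z)^{1-\eta}.
$$

*Proof.* Write $g^z=\chi\Gamma$ with $\Gamma=\gamma(z-\varphi;C)$, and let $\mu=\lambda_{\min}(C)$. For a symmetric matrix $S$ we have $D_C\gamma[S]=\frac12\operatorname{tr}(SD_z^2\gamma)$. So a derivative in $C$ counts as two derivatives in $z$.

Let $w=C^{-1/2}(z-\varphi)$. For $0\le r\le4$,
$$
|D_z^r\gamma|\lesssim\mu^{-r/2}(1+|w|)^4\,\Gamma\lesssim\mu^{-r/2-1/10}\,\Gamma^{1-\eta}. \tag{4.6}
$$
The second inequality uses $\Gamma^\eta\le\mu^{-m\eta/2}e^{-\eta|w|^2/2}$.

Since $\partial_tC=-\sum_i(U_i\varphi)(U_i\varphi)^\top$, the term $\partial_t\Gamma$ cancels the term $\frac12\sum_iD_z^2\gamma[U_i\varphi,U_i\varphi]$ of $\mathcal L\Gamma$. What remains is
$$
\mathcal A\Gamma=-D_z\gamma[\mathcal L\varphi]+D_C\gamma[\mathcal LC]-\sum_iD_zD_C\gamma[U_i\varphi,U_iC]+\tfrac12\sum_iD_C^2\gamma[U_iC,U_iC].
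$$
Lemma 4.5 and (4.5) give
$$
|U_i\varphi|\lesssim\varepsilon,\quad|\mathcal L\varphi|\lesssim\varepsilon^2,\quad|U_iC|\lesssim\varepsilon^3\tau,\quad|\mathcal LC|\lesssim\varepsilon^4\tau,\quad\mu^{-1}\lesssim\varepsilon^{-2}\tau^{-\kappa}.
$$
Up to the common factor $\mu^{-1/10}\Gamma^{1-\eta}$, the four terms of $\mathcal A\Gamma$ are therefore bounded by
$$
\varepsilon\tau^{-\kappa/2},\qquad\varepsilon^2\tau^{1-\kappa},\qquad\varepsilon\tau^{1-3\kappa/2},\qquad\varepsilon^2\tau^{2-2\kappa}.
$$
The third is the largest, because $\kappa\ge1$ and $N\ge\kappa$. In the same way,
$$
|U_i\Gamma|\lesssim\tau^{-\kappa/2}\mu^{-1/10}\Gamma^{1-\eta}.
$$

The form $\chi=\chi_0^{10m}$ gives $|U_i\chi|\lesssim\varepsilon\chi^{1-\eta}$ and $|\mathcal L\chi|\lesssim\varepsilon^2\chi^{1-\eta}$. Also $\mu^{-1/10}\lesssim\varepsilon^{-1/5}\tau^{-\kappa/10}$. The bound on $Ug^z$ follows. Finally, from $\mathcal Ag^z=\chi\mathcal A\Gamma+\sum_iU_i\chi\,U_i\Gamma+\Gamma\mathcal L\chi$ we get
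$$
|\mathcal Ag^z|\lesssim\varepsilon^{4/5}\tau^{1-8\kappa/5}(g^z)^{1-\eta}\le\tau^{1/5}(g^z)^{1-\eta},
$$
where the last step uses $N\ge2\ell$. ∎

*Proof of Theorem 4.3.* We check Assumption 3.1, with $R$ a constant times a power of $R_0$.

Condition (a) follows from $g^z\le\mu^{-m/2}$. Condition (b) follows from Lemma 4.6 and Young's inequality. For (c), let $\xi$ be standard normal in $\mathbb R^m$. Then
$$
\int f(z)g^z_t\,dz=\chi(Y_t)\,\mathbb E_\xi f\big(\varphi(Y_t)+C(t,Y_t)^{1/2}\xi\big).
$$
This is bounded by $\|f\|_\infty$, and it converges to $\chi(X_1)f(\varphi(X_1))$ by (4.5) and Lemma 4.2.

For (d), combine (a) and (4.5) to obtain
$$
g(t,y)\lesssim\mathbf 1_K(y)\,\tau^{-q}\exp\big(-|v-\varphi(y)|^2/(R\tau)\big). \tag{4.7}
$$
Hence $g_t\to0$ unless $X_1\in K$ and $\varphi(X_1)=v$. To see that this event is $\mathbb P$-null, choose a cut-off $\chi'$ that equals $1$ on $K$ and still satisfies Assumption 4.1(b). Lemma 3.2 uses only (a)–(c), so it applies to $\chi'$, with a suitable $\theta'$. It shows that $\mathbb E[\chi'(X_1);\varphi(X_1)\in dz]$ has no atoms. This proves (d).

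Theorem 3.3 now gives all the assertions with $\{g_t\to\infty\}$ in place of $A$. The uniformity in part 3 follows from (3.2). It remains to show that $X_1$ exists and that the two events agree, $\mathbb P^\circ$-almost surely.

Off $\{g_t\to\infty\}$ we have $\mathbb P^\circ\ll\mathbb P$, so there $X_1$ exists and $A$ does not occur. On $\{g_t\to\infty\}$ we have $Y_t\in K$ for $t$ near $1$. While $Y_t\in K$, Lemma 4.6 and $c_t\ge c_0$ bound the guiding drift:
$$
\Big|\sum_iu^i_t\,U_i(t,Y_t)\Big|\lesssim\varepsilon^{4/5}\tau^{-3\kappa/5}\le1.
$$
The other coefficients in (4.3) are bounded on $K$ too. So $Y_t$ converges, and $X_t=\psi_t(Y_t)$ has the same limit. By (4.7), this limit lies in $K\cap\{\varphi=v\}$. ∎

### 4.3 Scope of the result

**Example 4.7 (The indicator is needed).** Let $dX_{t,1}=d\beta_t$ and $dX_{t,2}=X_{t,1}^2\,dt$. Hörmander's condition holds everywhere with $\ell=4$. A bridge to $v$ satisfies $X_{t,2}\le v_2$, whereas $\mathbb P(X_{t,2}>v_2)>0$ for $t>0$. So no law that is equivalent to $\mathbb P$ before time $T$ can be equivalent to the bridge.

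**Example 4.8 (Manifolds).** Let (1.1) be a non-explosive equation on a manifold $M$, with Hörmander's condition at $x_T\in M$. Embed $M$ as a closed submanifold of $\mathbb R^d$ and extend the fields. Let $\varphi$ be the orthogonal projection onto the tangent space at $x_T$. Let $K$ be a small ball around $x_T$, so that $\varphi$ is a chart on $M\cap K$, and take $\chi=1$ near $x_T$. Assumption 4.1 holds, and with $v=\varphi(x_T)$ the law $\mathbb P^\star$ is the bridge to $x_T$. A sub-Laplacian with smooth drift can be written as a finite sum of squares plus a vector field. Sub-Riemannian bridges of any step are therefore covered, also at singular points of the structure.

**Remark 4.9 (Analytic coefficients).** Let the $V_j$ be analytic, and let $n(x)$ be the dimension of the span of $\bigcup_\ell\mathcal V_\ell$ at $x$. By Nagano (1966), $\mathbb R\times\mathbb R^d$ is partitioned into integral manifolds of the Lie algebra generated by $\partial_t+V_0,V_1,\dots,V_{d'}$. The manifold through $(t,x)$ has dimension $1+n(x)$, and $(t,X_t)$ stays in one of them. If $n(x_0)<d$, then $X_T$ has no density. If $n(x_0)=d$, then Hörmander's condition holds at $X_T$ almost surely. Theorem 4.3 thus applies to almost every endpoint of every non-explosive analytic diffusion that has a density.

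**Remark 4.10 (Non-compact level sets).** Let $O$ be the open set on which the spanning condition in (4.1) holds for some $\ell$. Take a locally finite partition of unity on $O$ of the form $\chi_j=b_j^{10m}/\sum_kb_k^{10m}$, with $0\le b_j\in C_c^\infty(O)$. Each $\chi_j$ satisfies Assumption 4.1(b). Draw $j$ with probability $\pi_j>0$, run the guided process for $\chi_j$, and divide its weight by $\pi_j$. The weighted mean of $F\ge0$ is then $\sum_jm^{(j)}_F(v)$. As a function of $v$, this is a density of $\mathbb E[F;X_T\in O,\varphi(X_T)\in dv]$, for any functional $F$ of $X$ as in Definition 2.1. The moment bound holds for each $j$ separately.

### 4.4 Application: landmarks with few noise fields

In the landmark model of Corstanje et al. (2021, Section 5.3), the state consists of positions $q_1,\dots,q_n\in\mathbb R^k$ and their momenta, and the positions are observed. The noise moves $q_j$ by $\sum_{l=1}^J\sigma_l(q_j)\circ d\beta^l$. The result obtained there requires $J\ge nk$.

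Brackets of the noise fields project to brackets of the $\sigma_l$, evaluated at $q_1,\dots,q_n$. So (4.1) holds as soon as the Lie algebra generated by the $\sigma_l$ interpolates arbitrary vectors at the target landmarks.

For instance, following Agrachev and Sarychev (2022), take the $2k$ fields $e_r$ and $\Lambda e_r$, $r=1,\dots,k$, where $\Lambda(q)=e^{-|q|^2/2}$. Their brackets of length at most $n$ include $(\partial^\nu\Lambda)e_r$ for $|\nu|\le n-1$. These span all fields $P\Lambda e_r$ with $P$ a polynomial of degree at most $n-1$, and such fields interpolate at any $n$ distinct points. Hence, whenever the system does not explode, Theorem 4.3 and Remark 4.10 apply with $J=2k$, for any number of landmarks. See Grong and Vega-Molino (2024) for other generating families.

## 5. Application 2: Linear auxiliary processes and equivalence

### 5.1 Main results

Evaluating (4.4) requires the backward flow from the current point $Y_t$. For a full observation, the backward path from $v$ suffices. Let $\varphi$ be the identity, $K$ a ball around $v$, and $\chi=1$ near $v$. Put
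$$
\bar X_t=\psi_t(v),\qquad J_t=D\psi_t(v)^{-1},\qquad C_t=C(t,v)=\int_t^T\rho(s,\bar X_s)^2J_s\,a(\bar X_s)J_s^\top ds,
$$
$$
G(t,x)=\gamma\big(J_t(\bar X_t-x);C_t\big),\qquad\hat u_t=\big(\theta\rho\,\sigma^\top\nabla_x\log G\big)(t,X_t). \tag{5.1}
$$
Where $\theta=1$, the control $\hat u$ adds to (4.2) the drift
$$
\varepsilon(t)^2\,a(X_t)\,J_t^\top C_t^{-1}J_t\,(\bar X_t-X_t).
$$
This is the guiding term of a linear auxiliary process, namely the linearisation of (4.2) along the random path $\bar X$.

For any control $\hat u$, write
$$
E_t=\exp\Big(\int_0^t\hat u_s\cdot dW_s-\frac12\int_0^t|\hat u_s|^2ds\Big).
$$
If $E$ is a positive $\mathbb P$-martingale on $[0,T)$, let $\mathbb Q$ be the law with density process $E$. Under $\mathbb Q$, the process $W^{\mathbb Q}=W-\int\hat u\,ds$ is a Brownian motion independent of $B$.

**Theorem 5.1.** Suppose Assumption 4.1(a) holds, Hörmander's condition holds at $v$, and $h>0$. Take $\hat u$ from (5.1) and put $A'=\{G(t,X_t)\to\infty\}$. Then $\mathbb P^\star$ is equivalent to $\mathbb Q(\,\cdot\mid A')$, and
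$$
\frac{d\mathbb P^\star}{d\mathbb Q}=\frac{\mathbf 1_{A'}}{h}\lim_{t\uparrow T}\frac{G(t,X_t)}{E_t}.
$$

The next result again allows partial observations. Its control uses, in addition to $g$, solutions of a deterministic motion planning problem.

**Theorem 5.2.** Suppose Assumption 4.1 holds and $v=\varphi(y_*)$ for some $y_*$ with $\chi(y_*)>0$. Suppose also that $V_1,\dots,V_{d'}$ and their brackets span $\mathbb R^d$ everywhere. Then $h>0$, and there is a control $\hat u$ such that $\mathbb Q$ and $\mathbb P^\star$ are equivalent, with
$$
\frac{d\mathbb P^\star}{d\mathbb Q}=\frac1h\lim_{t\uparrow T}\frac{g_t}{E_t}.
$$
Outside an almost surely finite number of steering intervals, $\hat u_t=\mathbf 1_{\{g_t\ge1\}}Ug_t/g_t$.

We do not claim moment bounds for the weights in these two theorems.

The last result shows that a linear auxiliary process cannot in general be deterministic. Identify a Carnot group with $\mathbb R^d$ by exponential coordinates. Let $V_0=0$, and let $V_1,\dots,V_{d'}$ be a basis of the first layer of left-invariant fields. These fields have polynomial coefficients. The Heisenberg group is the simplest non-abelian example.

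**Theorem 5.3.** Suppose the Carnot group is not abelian. Let $P_i(t,\cdot)$ be polynomials of bounded degree whose coefficients are deterministic, measurable and locally bounded in $t\in[0,T)$. Then the law of the (possibly exploding) solution of
$$
dX^\circ_t=\sum_iV_i(X^\circ_t)\circ d\beta^i_t+\sum_iP_i(t,X^\circ_t)V_i(X^\circ_t)\,dt,\qquad X^\circ_0=x_0,
$$
is singular with respect to the law of the bridge from $x_0$ to any $v$ at time $T$.

A deterministic linear auxiliary process gives an affine $\nabla_x\log\tilde h$, so $P=\sigma^\top\nabla_x\log\tilde h$ is of this form. The theorem therefore applies to every choice of linear auxiliary process in Bierkens et al. (2020) and Corstanje et al. (2021).

### 5.2 Proofs of Theorems 5.1 and 5.2

Let $A^+$ be the event that $g_t\ge1$ for all $t$ close to $T$. By Theorem 3.3, it agrees $\mathbb P^\circ$-almost surely with $\{g_t\to\infty\}$.

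**Proposition 5.4.** Suppose Assumption 4.1 holds and $E$ is a positive martingale. Put $\Delta_t=\mathbf 1_{\{g_t\ge1\}}(Ug_t/g_t-\hat u_t)$. Suppose that $\int_0^T|\Delta_t|^2dt<\infty$ on $A^+$, almost surely under both $\mathbb P^\circ$ and $\mathbb Q$. Then $g_t/E_t$ has a limit in $(0,\infty)$, $\mathbb Q$-almost surely on $A^+$, and for $F\ge0$
$$
\mathbb E^\circ[F\mathcal W]=\mathbb E^{\mathbb Q}\Big[F\mathbf 1_{A^+}\lim_{t\uparrow T}g_t/E_t\Big].
$$

*Proof.* On time intervals on which $g_t\ge1$, Itô's formula gives
$$
d\log\frac{g_t}{E_t}=\frac{\mathcal Ag_t}{g_t}\,dt+\Delta_t\cdot dW^{\mathbb Q}_t-\tfrac12|\Delta_t|^2dt,\qquad\Big|\frac{\mathcal Ag_t}{g_t}\Big|\le\lambda+R.
$$
This proves the first claim.

Under $\mathbb P^\circ$, the positive continuous martingale $1/D$ converges. So its quadratic variation $\int_0^T|u_t|^2D_t^{-2}dt$ is finite. Since $\Psi$ is bounded below, $\int_0^T|u_t|^2\tilde h_t^{-2}dt<\infty$. When $g_t\ge1$,
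$$
|Ug_t/g_t-u_t|=\frac{c_t}{g_t}|u_t|\le c_T(1+c_T)\frac{|u_t|}{\tilde h_t}.
$$
Hence $\int_0^T|u-\hat u|^2dt<\infty$ holds $\mathbb P^\circ$-almost surely on $A^+$. On that event,
$$
\log(D_t/E_t)=\int_0^t(u-\hat u)\cdot dW^\circ+\frac12\int_0^t|u-\hat u|^2ds
$$
has a finite limit.

Apply (2.1) with $\mathbb Q_1=\mathbb P^\circ$, $\mathbb Q_2=\mathbb Q$, $Z_t=D_t/E_t$ and $H=F\mathbf 1_{A^+}\limsup_{t\uparrow T}g_t/D_t$. By (3.1), the left side is $\mathbb E^\circ[F\mathcal W]$. Under $\mathbb Q$, the ratio $g_t/D_t$ is bounded by (3.2) and $Z_t$ converges. So $HZ=F\mathbf 1_{A^+}\lim g_t/E_t$. ∎

*Proof of Theorem 5.1.* Take $T=1$. On each $[0,t]$, the control $\hat u$ is bounded by a finite function of $B$. So $E$ is a martingale, by Novikov's criterion conditionally on $B$. In the following pathwise estimates, constants may depend on $B$.

Suppose that $g_t\ge1$ for all $t$ near $1$, or that $G(t,X_t)\ge1$ for all $t$ near $1$. The quadratic form in the corresponding Gaussian density is then $O(\log(1/\tau))$. By (4.5), the argument of that density is $O(\varepsilon\sqrt{\tau\log(1/\tau)})=o(\varepsilon)$. The maps $\psi_t$ are uniformly bi-Lipschitz, so in both cases
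$$
|Y_t-v|+|X_t-\bar X_t|=o(\varepsilon).
$$
In particular, eventually $\chi=1$ near $Y_t$ and $\theta=1$ near $X_t$. Taylor's formula, (4.5) and Lemma 4.5 give
$$
J_t(\bar X_t-X_t)=v-Y_t+O(\varepsilon^2),\qquad U_i(t,Y_t)=\varepsilon J_tV_i(X_t)+O(\varepsilon^2),
$$
$$
C(t,Y_t)-C_t=O(\varepsilon^3\tau),\qquad C(t,Y_t)^{-1}-C_t^{-1}=O(\varepsilon^{-1}\tau^{1-2\kappa}).
$$

Note that $\varepsilon\tau^{-\kappa}\to0$ and $\varepsilon\tau^{1-2\kappa}=\tau^{N-2\ell}\le1$. Comparing determinants and quadratic forms, we find
$$
\log\frac{G(t,X_t)}{g_t}=O(\varepsilon\tau^{-\kappa})+o(\varepsilon\tau^{1-2\kappa})\longrightarrow0.
$$
Since $U_iC=O(\varepsilon^3\tau)$, we also have
$$
\frac{U_ig_t}{g_t}=U_i(t,Y_t)^\top C(t,Y_t)^{-1}(v-Y_t)+O(\varepsilon\tau^{1-2\kappa})=\hat u^i_t+O(1).
$$
So $\Delta$ is bounded near $1$ on $A^+$, and Proposition 5.4 applies. It shows that $\mathbb P^\star$ is equivalent to $\mathbb Q(\,\cdot\mid A^+)$, and gives the stated density with $A^+$ in place of $A'$.

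The comparison above also shows that $A'=\{g_t\to\infty\}\subset A^+$. This event carries $\mathbb P^\star$, so $\mathbb Q(A^+\setminus A')=0$. ∎

*Proof of Theorem 5.2.* Let $t_k=T(1-2^{-k})$. The interval $[t_k,t_{k+1})$ consists of a possibly empty steering phase, followed by a guiding phase on which $\hat u_t=\mathbf 1_{\{g_t\ge1\}}Ug_t/g_t$. Say that the interval *fails* if $g_t<1$ somewhere in its guiding phase. We steer at time $t_k$ exactly when the preceding interval failed and $g(t_k,y_*)>4$.

To define the steering, note that the fields $U_i(t_k,\cdot)$, $i\ge1$, are images of the fields $\rho V_i$ under a diffeomorphism, and that $\rho>0$. They are therefore bracket generating. By the Chow–Rashevskii theorem, some piecewise constant control $b$ on $[0,1]$ takes $\dot y=\sum_ib_iU_i(t_k,y)$ from $Y_{t_k}$ into the open set $\{g(t_k,\cdot)>4\}$. We may take its values and breakpoints rational.

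Use $\hat u_t=\delta^{-1}b((t-t_k)/\delta)$ on $[t_k,t_k+\delta)$. After rescaling time by $\delta$, the coefficients of the controlled equation (4.3) converge locally uniformly, as $\delta\downarrow0$, to those of this ordinary differential equation. So for some rational $\delta<t_{k+1}-t_k$, we have $g_{t_k+\delta}>4$ with conditional probability at least $\frac12$. Choose the first such pair $(b,\delta)$ in a fixed enumeration. This choice is $\mathcal F_{t_k}$-measurable. On $[t_k,t_{k+1})$, the control is bounded by a finite $\mathcal F_{t_k}$-measurable variable, so $E$ is a martingale.

By (4.5), $g(t,y_*)\to\infty$. Hence there is a $k_0$, depending on $B$, such that $g(t_k,y_*)>4$ and $e^{(\lambda+R)(T-t_k)}\le2$ for $k\ge k_0$. Suppose a steering phase with $k\ge k_0$ ends with $g>4$. There is no further steering until $g_t$ reaches $1$. Until then, Itô's formula shows that $e^{-(\lambda+R)t}/g_t$ is a $\mathbb Q$-supermartingale. So $g_t$ reaches $1$ before time $T$ with conditional probability at most $\frac12$.

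Each failure after index $k_0$ is therefore the last one with conditional probability at least $\frac14$. Thus $\mathbb Q$-almost surely there are finitely many failures, and $\mathbb Q(A^+)=1$. On $A^+$ we have $\Delta_t=0$ for $t$ near $T$. Proposition 5.4 completes the proof. ∎

### 5.3 Proof of Theorem 5.3

Left translations are polynomial, so we may take $v=0$. Let $\delta_r$ denote the dilations and $\|\cdot\|$ the Carnot–Carathéodory norm. The heat kernel $p_t$ is smooth and symmetric, and $p_t\circ\delta_{\sqrt t}$ is a constant multiple of $p_1$. Moreover, for some $c>0$,
$$
c\,e^{-\|x\|^2/c}\le p_1(x)\le c^{-1}e^{-c\|x\|^2} \tag{5.2}
$$
(Varopoulos et al., 1992, Chapter IV). The bridge is obtained with the control $u^\star_i(t,x)=V_i\log p_{T-t}(x)$.

*Step 1: $f=(V_i\log p_1)_i$ is not a polynomial.* Suppose it is. Take $i,j$ with $Z=[V_i,V_j]\ne0$. Then $Z\log p_1$ is a polynomial, and hence so is $r\mapsto-\log p_1(\exp rZ)$. But $\|\exp rZ\|^2$ is a positive multiple of $|r|$. By (5.2), this polynomial is comparable to $|r|$ as $r\to\pm\infty$, which is impossible.

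Let $\xi$ have density $p_1$. Polynomials in $\xi$ of the given degree form a finite-dimensional space, which is closed under convergence in probability. Therefore
$$
b:=\inf_{\tilde P}\mathbb E\big[1\wedge|\tilde P(\xi)-f(\xi)|^2\big]>0,
$$
where the infimum is over $\mathbb R^{d'}$-valued polynomials of at most that degree.

*Step 2: $\int_0^T|P-u^\star|^2(t,X_t)\,dt=\infty$ almost surely under the bridge law.* By symmetry of the heat kernel, $(X_{T-s})_{s\le T/2}$ has a law equivalent to that of the group Brownian motion $\Xi$ started at $0$. So it suffices to prove divergence for $\Xi$.

Put $\xi_s=\delta_{1/\sqrt s}\,\Xi_s$, which has density $p_1$, and $\tilde P_s=\sqrt s\,P(T-s,\delta_{\sqrt s}\,\cdot)$. By scaling, the integral over $[T/2,T]$ becomes
$$
\int_0^{T/2}|\tilde P_s(\xi_s)-f(\xi_s)|^2\,\frac{ds}s.
$$
The variables
$$
M_k=\frac1k\int_{e^{-k}T/2}^{T/2}\big(1\wedge|\tilde P_s(\xi_s)-f(\xi_s)|^2\big)\frac{ds}s
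$$
lie in $[0,1]$ and have mean at least $b$. By the reverse Fatou lemma, $\limsup_kM_k>0$ with positive probability, and then the integral diverges. Divergence can occur only at $s=0$, so Blumenthal's zero-one law makes it almost sure.

*Step 3.* On $[0,t]$, the absolutely continuous part of the law of $X^\circ$ with respect to the bridge law has density $\exp(L_t-\frac12\langle L\rangle_t)$, by Girsanov's theorem. Here $L$ is a continuous local martingale under the bridge law, with $\langle L\rangle_t=\int_0^t|P-u^\star|^2ds$. By Step 2, this density tends to $0$ as $t\uparrow T$. Its limit is the density of the absolutely continuous part on $[0,T)$, so the laws are singular. ∎

## Appendix A. Proof of Lemma 4.5

Recall that $T=1$. We write $O(\tau^\infty)$ for a quantity that is $O(\tau^p)$ for every $p$ as $\tau\downarrow0$. Put $\bar V_j=\theta V_j$, $\hat\psi_s=\psi_{1-s}$, $\hat B_s=B_{1-s}-B_1$ and $\hat\alpha(s)=\sqrt{1-s^{2N}}$. Then
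$$
d\hat\psi_s=-\bar V_0(\hat\psi_s)\,ds+\sum_i\hat\alpha(s)\bar V_i(\hat\psi_s)\circ d\hat B^i_s,\qquad\hat\psi_0=\mathrm{id}.
$$
Conditioning below refers to the filtration of $\hat B$.

Fix $y\in K$ and a unit vector $e\in\mathbb R^m$. All constants are uniform in $y$ and $e$. For a smooth, compactly supported field $Z$, put
$$
\zeta_s=e^\top D\varphi(y)\,D\hat\psi_s(y)^{-1},\qquad f_Z(s)=\zeta_sZ(\hat\psi_s(y)).
$$
Itô's formula gives
$$
df_Z=\hat\alpha\sum_if_{[\bar V_i,Z]}\,d\hat B^i+\Big(-f_{[\bar V_0,Z]}+\tfrac12\hat\alpha^2\sum_if_{[\bar V_i,[\bar V_i,Z]]}\Big)ds. \tag{A.1}
$$

Define $\nabla_iZ=[\bar V_i,Z]$ for $i\ge1$, and $\nabla_0Z=-[\bar V_0,Z]+\frac12\sum_i\nabla_i^2Z$. For a word $\mathbf j=(j_1,\dots,j_k)$, put $\nabla_{\mathbf j}=\nabla_{j_1}\cdots\nabla_{j_k}$, and let $\|\mathbf j\|$ be its length with zeros counted twice.

Near $K$, every field in $\mathcal V_\ell$ is a linear combination, with constant coefficients, of the fields $\nabla_{\mathbf j}\bar V_i$ with $i\ge1$ and $\|\mathbf j\|\le\ell-1$. By (4.1) and compactness, there are $r,c_1>0$ such that $\theta=1$ within distance $2r$ of $K$ and
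$$
\max_{i\ge1}\sum_{\|\mathbf j\|\le\ell-1}f_{\nabla_{\mathbf j}\bar V_i}(s)^2\ge c_1\qquad\text{for }s<S. \tag{A.2}
$$
Here $S$ is the first time at which $|\hat\psi_s(y)-y|+|\zeta_s-\zeta_0|\ge r$. The Burkholder–Davis–Gundy inequality gives $\mathbb P(S\le\tau)=O(\tau^\infty)$.

*Step 1: one short interval.* Let $\tau$ be small, $\delta=\tau^{1+1/(4\ell)}$ and $[s_0,s_0+\delta]\subset[0,\tau]$. We claim that there are $c_2,p_0>0$ such that, on $\{S>s_0\}$ and conditionally on the past at time $s_0$,
$$
\int_{s_0}^{s_0+\delta}\sum_if_{\bar V_i}(s)^2\,ds\ge c_2\delta^\ell\quad\text{with probability at least }p_0. \tag{A.3}
$$

Choose $i$ attaining the maximum in (A.2) at time $s_0$. Let $I_{\mathbf j}(s)$ be the iterated Itô integrals of $\hat B_{s_0+\cdot}-\hat B_{s_0}$, where the letter $0$ stands for $ds$ and $I_\emptyset=1$. Iterating (A.1) gives
$$
f_{\bar V_i}(s_0+s)=\sum_{\|\mathbf j\|\le\ell-1}b_{\mathbf j}I_{\mathbf j}(s)+\mathcal R(s),\qquad b_{\mathbf j}=f_{\nabla_{\mathbf j}\bar V_i}(s_0).
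$$
The remainder $\mathcal R$ consists of finitely many iterated integrals of weight at least $\ell$, and finitely many whose integrands contain a factor $1-\hat\alpha$ or $1-\hat\alpha^2$. These factors are at most $\tau^{2N}$. On $\{S>s_0\}$, all the functions $f_Z$ involved have bounded conditional second moments. So for $s\le\delta$, the conditional second moment of $\mathcal R(s)$ is $O(\delta^\ell+\tau^{4N})=O(\delta^\ell)$.

The processes $I_{\mathbf j}$ are linearly independent. This follows by induction on the length from uniqueness of the Itô decomposition. Hence the mean of
$$
H(b)=\int_0^1\Big(\sum_{\mathbf j} b_{\mathbf j}I_{\mathbf j}(s)\Big)^2ds
$$
is a positive definite quadratic form in $b$. Its second moment is $O(|b|^4)$. The Paley–Zygmund inequality gives $\mathbb P(H(b)\ge c|b|^2)\ge2p_0$ for some $c,p_0>0$.

By Brownian scaling, $\int_0^\delta(\sum b_{\mathbf j}I_{\mathbf j})^2ds$ has the law of $\delta H(b')$, where $b'_{\mathbf j}=\delta^{\|\mathbf j\|/2}b_{\mathbf j}$. By (A.2), $|b'|^2\ge c_1\delta^{\ell-1}$. With $c_2=cc_1/4$, this integral is therefore at least $4c_2\delta^\ell$ with conditional probability at least $2p_0$. By Markov's inequality, $\int_0^\delta\mathcal R^2ds>c_2\delta^\ell$ has conditional probability $O(\delta)$. The triangle inequality in $L^2[0,\delta]$ proves (A.3).

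*Step 2: many intervals.* Put
$$
Q_\tau(y,e)=\int_{\tau/2}^\tau\sum_if_{\bar V_i}(s)^2\,ds.
$$
The interval $[\tau/2,\tau]$ contains $M=\lfloor\tau^{-1/(4\ell)}/2\rfloor$ consecutive intervals of length $\delta$. Applying (A.3) to each in turn gives
$$
\mathbb P\big(Q_\tau(y,e)<c_2\tau^{\ell+1/4}\big)\le\mathbb P(S\le\tau)+(1-p_0)^M=O(\tau^\infty).
$$

*Step 3: uniformity in $y$ and $e$.* The maps $Q_\tau$ and $\hat\psi_s$ have a common Lipschitz constant with moments of all orders. It exceeds $1/\tau$ with probability $O(\tau^\infty)$. Take a net of mesh $\tau^{\ell+2}$ in $K\times\{|e|=1\}$, with polynomially many points in $1/\tau$. For small $\tau$ we have $c_2\tau^{\ell+1/4}-\tau^{\ell+1}\ge\tau^\kappa$. A union bound therefore shows that, outside an event of probability $O(\tau^\infty)$,
$$
\inf_{y\in K,\,|e|=1}Q_\tau(y,e)\ge\tau^\kappa\qquad\text{and}\qquad\sup_{y\in K,\,s\le\tau}|\hat\psi_s(y)-y|<2r. \tag{A.4}
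$$
Let $\tau_*$ be the largest number $2^{-k}$, $k\ge0$, such that (A.4) holds for all $\tau=2^{-j}$ with $j\ge k$. Summing over $j$ shows that $\mathbb P(\tau_*<\tau)=O(\tau^\infty)$. So $1/\tau_*$ has moments of all orders.

*Step 4: the lower bound.* Given $\tau\in(0,1]$, let $\tau'$ be the largest power of $\frac12$ not exceeding $\tau\wedge\tau_*$. Then $\tau'\ge\tau\tau_*/2$. Since $\rho\ge\varepsilon\theta$, for $y\in K$ and $|e|=1$ we have
$$
e^\top C(1-\tau,y)\,e\ge(\tau'/2)^{2N}Q_{\tau'}(y,e)\ge4^{-N}(\tau_*/2)^{2N+\kappa}\,\varepsilon^2\tau^\kappa.
$$

*Step 5: the upper bounds.* Let $y\in K$. If $\tau\le\tau_*$, then $\theta=1$ near $\hat\psi_\tau(y)$ by (A.4). Near $y$ we then have $U_0=0$ and $U_i=\varepsilon\,(D\hat\psi_\tau)^{-1}V_i\circ\hat\psi_\tau$. The required bounds follow from the moment bounds for the flow.

If $\tau>\tau_*$, then $\rho\ge\varepsilon\ge\tau_*^N$. The first two spatial derivatives of $\rho$ are then $O(\tau_*^{-3N})$. The missing factors $\varepsilon$ and $\varepsilon^2$ are supplied by $1\le\varepsilon\tau_*^{-N}$.

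Thus $R_0$ can be taken to be a polynomial in $1/\tau_*$ and the flow bounds. It has moments of all orders and does not involve $x_0$ or $v$. ∎
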